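\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbf E}
\newcommand{\jj}{\mathrm j}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title{Exact Sum Capacity of the Many-User\\Optical Intensity Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly the sum capacity of the $K$-user optical intensity multiple access channel (OIMAC) under per-user peak- and average-power constraints, for large $K$ and over an exponentially wide range of signal-to-noise ratios. The result holds for all peak vectors outside a set of exponentially small probability. The optimal input is unique and is on-off keying (OOK). Its optimality has a sharp threshold: to exponential order, OOK is optimal if and only if the noise variance exceeds the probability that all users are off. Under peak constraints alone, OOK is thus exactly optimal until the sum capacity reaches $K/2$ bits, to first order, and no further. Beyond the threshold we find the sum capacity to within an exponentially small gap. For arbitrary peaks of comparable size, we also obtain the whole capacity region when the noise variance is at least a constant times $\log(K+1)$.
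\end{abstract}

\section{Introduction}
The uplink of an optical wireless system with intensity modulation and direct detection is commonly modeled by the optical intensity multiple access channel (OIMAC). Its receiver sees the sum of nonnegative inputs in Gaussian noise. The emitters limit the peak of each input, and safety or lighting requirements limit its mean. One would like to know the capacity of this channel and the inputs that achieve it.

Chaaban \emph{et al.} \cite{CAAA} found the low signal-to-noise ratio (SNR) asymptotics of the capacity region. At high SNR, their bounds on the sum capacity leave a gap that grows with the number of users $K$. Zhou and Zhang \cite{ZZ} found the high-SNR region under average constraints alone. For two users under peak constraints alone they came within $0.09$ bits, and they left simultaneous constraints as an open problem. Li, Chen and Zhou \cite{LCZ} closed the two-user high-SNR gap in the sum capacity under peak constraints, and in some cases under both constraints.

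Exact results at finite SNR are scarce. Under peak constraints, optimal inputs are discrete \cite{OU,MMK}, and they are binary when the peaks are small enough \cite{Verdu}. Two users are studied numerically in \cite{GL}. In the noiseless limit with equal peaks, Ordentlich \cite{Ord} found the best \emph{symmetric} inputs: one user is uniform and the others are binary. The general problem is difficult because the inputs must be independent. The optimization is then not convex, and first-order conditions do not identify the maximum.

In this paper we solve this optimization for many users with unequal peaks, which is the situation created by unequal path losses. Let $P_0$ be the probability that all users are off when each uses on-off keying (OOK) with the largest permitted duty cycle not exceeding $1/2$. We show that OOK is exactly optimal for noise variances down to $P_0^{1-o(1)}$ and is not optimal below $P_0^{1+o(1)}$. Table~I places these results next to earlier ones.

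\begin{table}[h]
\centering
\caption{Results on the Sum Capacity of the OIMAC}
\begin{tabular}{l|l|l|l}
\hline
 & Users & Constraints & Result\\\hline
\cite{CAAA} & $K$ & Peak and average & Tight at low SNR; high-SNR gap grows with $K$\\
\cite{ZZ} & $K$ & Average & High-SNR limit\\
\cite{ZZ,LCZ} & 2 & Peak; both in some cases & High-SNR limit\\\hline
Proposition 1 & Large $K$, generic peaks & Peak and average & Exact for $\sigma^2\ge P_0^{\gamma}$, any fixed $\gamma<1$\\
Proposition 2 & Large $K$, generic peaks & Peak and average & Exponentially small gap for all smaller $\sigma$\\\hline
\end{tabular}
\end{table}

The converse combines several familiar tools. These are duality bounds \cite{LMW}, the convex comparison of a bounded variable with a binary one \cite{Hoeffding} (see \cite{Yu} for convex order in maximum entropy problems), saddle-point estimates \cite{Daniels}, and Fourier analysis of random subset sums \cite{BCP}. The main obstacle is that the OOK output density is far from log-concave, since it almost vanishes in the gaps between subset sums. We split its negative logarithm into a convex part and a remainder, and we control the remainder by bounding the gaps at every scale. The resulting threshold differs from the known transition of random subset sums \cite{BCP,Merhav}. For fair bits, that transition occurs at resolution $2^{-K}$, whereas ours occurs at $2^{-K/2}$.

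Sec.~II gives the model. Generic peaks are treated in Sec.~III and arbitrary peaks in Sec.~IV. Sec.~V concludes, and the Appendix proves the two main lemmas.

\emph{Notation}: Logarithms are natural, $h(\cdot)$ is differential entropy, $\jj=\sqrt{-1}$, $\delta_x$ is the unit mass at $x$, and $\varphi_\sigma$ is the $\mathcal N(0,\sigma^2)$ density. For $\cJ\subseteq\{1,\dots,K\}$ we put $J=|\cJ|$. Positive constants $c,C$ may change from line to line. They depend only on the fixed parameters $a,\varepsilon,\gamma$ introduced below and, when the peaks are random, on their density. The same applies to the phrase ``large $K$''. We write $x\lesssim y$ for $x\le K^Cy$.

\section{Optical Intensity Multiple Access Channel}
The channel output is
\begin{equation}
Y=\sum_{i=1}^KX_i+Z,\qquad Z\sim\mathcal N(0,\sigma^2),
\end{equation}
and the inputs obey
\begin{equation}\label{con}
0\le X_i\le A_i,\qquad \E[X_i]\le\alpha_iA_i .
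\end{equation}
Channel gains are absorbed in the peaks $A_i$. We fix $a\in(0,1)$ and $\varepsilon\in(0,\frac12)$, and assume that $A_i\in[a,1]$ and $\alpha_i\in[\varepsilon,1]$. The choice $\alpha_i=1$ for all $i$ gives the amplitude-constrained Gaussian multiple access channel.

We call the peaks \emph{generic} if they are drawn independently from a fixed probability density on $[a,1]$. Any density is allowed. The peaks are drawn once and are known to all terminals, so probability serves only to measure a set of channels.

\emph{Lemma 1 (Capacity region \cite{NIT}): The capacity region consists of the nonnegative rate tuples that satisfy}
\begin{equation}\label{reg}
\sum_{i\in\cJ}R_i\le h\Big(\sum_{i\in\cJ}X_i+Z\,\Big|\,T\Big)-h(Z)\quad\text{for all }\cJ,
\end{equation}
\emph{for some finite-valued time-sharing variable $T$ and some inputs that obey (\ref{con}) and are independent given $T$.}

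No closure is needed, because the alphabet of $T$ can be bounded and the input laws form a compact set. The average constraint applies after averaging over $T$, so power control is allowed. We denote the largest sum rate by $\Cs(\sigma)$.

OOK with duty cycles $p=(p_1,\dots,p_K)$ means $X_i=A_iB_i$ with independent $B_i\sim\mathrm{Bernoulli}(p_i)$. Let $\beta$ be the law of $\sum_iA_iB_i$, let $f=\beta*\varphi_\sigma$ be the output density, and put
\begin{equation}
H_\sigma(p)=h(f).
\end{equation}
This function is differentiable on $(0,1)^K$. Reflecting the output shows that $H_\sigma(p)=H_\sigma(\mathbf 1-p)$, so
\begin{equation}\label{sym}
\nabla H_\sigma(\tfrac12,\dots,\tfrac12)=0.
\end{equation}
Finally, fix $\gamma\in(0,1)$, as close to one as desired, and define
\begin{equation}
\ba_i=\min\{\alpha_i,\tfrac12\},\qquad P_0=\prod_{i=1}^K(1-\ba_i),\qquad \sigma_0=P_0^{\gamma/2},\qquad
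\cP=\{p:\max_i|p_i-\ba_i|\le K^{-1/2}\}.
\end{equation}
Note that $2^{-K}\le P_0\le(1-\varepsilon)^K$.

\section{OIMAC with Generic Peaks}

\subsection{Two Entropy Inequalities}
Given $p$ and independent inputs $X_i\in[0,A_i]$, set
\begin{equation}
u_i=\frac{\E[X_i]}{A_i}-p_i,\qquad D_i=\E[X_i(A_i-X_i)],\qquad \Delta=\sum_{i=1}^K(u_i^2+D_i).
\end{equation}
Thus $\Delta=0$ exactly when the inputs are OOK with duty cycles $p$. The following lemma is the core of the paper. It says that the output entropy of every product input lies below a tangent plane of $H_\sigma$.

\emph{Lemma 2: The inequality}
\begin{equation}\label{tan}
h(Y)\le H_\sigma(p)+\nabla H_\sigma(p)\cdot u-\frac{c\,\Delta}{K+\sigma^2}
\end{equation}
\emph{holds for all independent $X_i\in[0,A_i]$ in each of the following cases.}
\begin{enumerate}
\item[i)] \emph{$K$ is large, $p\in\cP$, $\sigma\ge\sigma_0$, and the peak vector lies in a set $\mathcal G$. This set does not depend on $p$ or $\sigma$, and generic peaks lie in it with probability at least $1-e^{-cK}$.}
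\item[ii)] \emph{$K$ is large, $p\in\cP$, and $\sigma^2\ge60\log K$.}
\item[iii)] \emph{$p=\ba$, and $\sigma$ exceeds a constant that depends only on $a,\varepsilon,K$.}
\end{enumerate}
\emph{In cases i) and ii), $(\frac12-p_i)\,\partial_iH_\sigma(p)>0$ whenever $|p_i-\frac12|\ge K^{-1/2}$. In case iii), $\partial_iH_\sigma(p)>0$ whenever $p_i\le\frac12-\varepsilon$.}

When the noise is weaker than $\sigma_0$, one user can supply the missing noise at very little cost.

\emph{Lemma 3: Let $K$ be large, let the peak vector lie in $\mathcal G$, and let $p\in\cP$ and $\sigma\le\sigma_0$. There are independent $X_i\in[0,A_i]$ with $\E[X_i]\le p_iA_i$ and $h(Y)\ge H_{\sigma_0}(p)-K^C\sigma_0$.}

Both lemmas are proved in the Appendix.

\subsection{Exact Sum Capacity}
\emph{Proposition 1 (Sum capacity): Let $K$ be large and let the peak vector lie in $\mathcal G$, as generic peaks do with probability at least $1-e^{-cK}$. For every $\sigma^2\ge P_0^\gamma$,}
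\begin{equation}\label{cap}
\Cs(\sigma)=H_\sigma(p^*)-\tfrac12\log(2\pi e\sigma^2),
\end{equation}
\emph{where $p^*$ maximizes $H_\sigma$ over $\{p\in\cP:p_i\le\alpha_i\ \forall i\}$. OOK with duty cycles $p^*$ is the only optimal input, even when time sharing is allowed. Moreover, $p_i^*=\alpha_i$ whenever $\alpha_i\le\frac12-K^{-1/2}$, and $p^*=(\frac12,\dots,\frac12)$ if all $\alpha_i\ge\frac12$.}

\begin{IEEEproof}
Let $\lambda=\nabla H_\sigma(p^*)$. In the maximization, $p_i$ ranges over the interval with endpoints $\ba_i-K^{-1/2}$ and $\min\{\alpha_i,\frac12+K^{-1/2}\}$. The sign statement in Lemma~2 excludes both $p_i^*=\ba_i-K^{-1/2}$ and $p_i^*=\frac12+K^{-1/2}$. Hence, for each $i$, either $\lambda_i=0$, or $\lambda_i>0$ and $p_i^*=\alpha_i$. The second alternative holds if $\alpha_i\le\frac12-K^{-1/2}$.

Take any inputs allowed in Lemma~1, and apply (\ref{tan}) with $p=p^*$ for each value of $T$. By (\ref{con}), $\lambda_i\E[u_i(T)]\le0$ for all $i$. Therefore
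\begin{equation}\label{stab}
h(Y|T)\le H_\sigma(p^*)-\frac{c\,\E[\Delta(T)]}{K+\sigma^2}.
\end{equation}
This proves (\ref{cap}) and uniqueness. If all $\alpha_i\ge\frac12$, then by (\ref{sym}) the same argument applies at $(\frac12,\dots,\frac12)$, which must therefore equal $p^*$.
\end{IEEEproof}

Uniqueness and Lemma~1 determine a whole face of the capacity region.

\emph{Corollary 1: Under the conditions of Proposition~1, a nonnegative rate tuple with sum $\Cs(\sigma)$ is in the capacity region if and only if}
\begin{equation}\label{poly}
\sum_{i\in\cJ}R_i\le h\Big(\sum_{i\in\cJ}A_iB_i+Z\Big)-h(Z)\quad\text{for all }\cJ,
\end{equation}
\emph{where the $B_i\sim\mathrm{Bernoulli}(p_i^*)$ are independent.}

\emph{Remark 1}: Some peak vectors must be excluded. With equal peaks, OOK carries at most $\log(K+1)$ nats, while $\Cs(\sigma_0)$ grows linearly in $K$.

\subsection{High-SNR Analysis and Sharpness of the Threshold}
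\emph{Proposition 2 (All higher SNRs): Let $K$ be large, let the peak vector lie in $\mathcal G$, and let $p^*$ be the optimal duty cycles at noise level $\sigma_0$. For every $\sigma\le\sigma_0$,}
\begin{equation}
0\le H_{\sigma_0}(p^*)-\tfrac12\log(2\pi e\sigma^2)-\Cs(\sigma)\le K^CP_0^{\gamma/2}.
\end{equation}

\begin{IEEEproof}
Adding independent Gaussian noise to reach the level $\sigma_0$ cannot decrease $h(Y|T)$. The first inequality thus follows from (\ref{stab}) at $\sigma_0$. The second is Lemma~3.
\end{IEEEproof}

\emph{Proposition 3 (Failure of OOK): Let $K$ be large and let the peak vector lie in $\mathcal G$. If $\sigma^2\le P_0^{1/\gamma}$, then no inputs with $X_i\in\{0,A_i\}$ for all $i$ achieve the sum capacity, with or without time sharing.}

\begin{IEEEproof}
Suppose that OOK with duty cycles $p(T)$ is optimal, and raise the noise level to $\sigma_0$. Proposition~2 and (\ref{stab}) give $\E\|p(T)-p^*\|^2\lesssim\sigma_0$. So for some value of $T$ of positive probability, $p=p(T)$ satisfies $|p_i-\ba_i|\le2K^{-1/2}$ for all $i$. We improve the inputs for this value of $T$ without changing their means.

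Return to noise level $\sigma$. Let $x=a/2$, and add $t\,(\delta_x-(1-x/A_1)\delta_0-(x/A_1)\delta_{A_1})$ to the law of $X_1$, where $t>0$ is small. The output density becomes $f+t\psi$, with $\int\psi=0$. Since $f$ and $\psi$ are finite combinations of Gaussian densities of equal variance, $\int\psi^2/f<\infty$. Hence, as $t\to0$,
\begin{equation}
h(f+t\psi)=h(f)+t\int\psi\,\Phi+O(t^2),\qquad \Phi=-\log(\sqrt{2\pi}\,\sigma f)\ge0.
\end{equation}
Let $Y'=\sum_{i\ge2}A_iB_i+Z$. The densities of $Y'$ and $Y'+A_1$ are at most $2f/\varepsilon$, and $\int f\Phi=I(B_1,\dots,B_K;Y)+\frac12\le K$. So the two negative terms in $\int\psi\Phi$ have total size at most $2K/\varepsilon$.

The law $\beta$ has no mass in $(0,a)$, so $\Phi\ge a^2/(32\sigma^2)$ on $[a/4,3a/4]$. Considering the event that users $2,\dots,K$ are off and $|Z|\le a/4$, we get
\begin{equation}
\E[\Phi(Y'+x)]\ge P_0e^{-C\sqrt K}\frac{a^2}{64\sigma^2}\ge e^{cK}.
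\end{equation}
Thus $\int\psi\Phi>0$, which contradicts optimality.
\end{IEEEproof}

\emph{Remark 2 (Rate at the threshold)}: Since $\gamma<1$ is arbitrary, Propositions~1 and~3 locate the threshold at $\sigma^2=P_0^{1+o(1)}$. We show in Part~C of the Appendix that, for $\sigma_0\le\sigma\le1$,
\begin{equation}\label{gauss}
\Cs(\sigma)=\frac12\log\Big(1+\frac1{\sigma^2}\sum_iA_i^2\ba_i(1-\ba_i)\Big)+O(K^{-1/2}).
\end{equation}
The sum capacity at the threshold is therefore $(\frac12+o(1))\log(1/P_0)$, which is half the min-entropy of the on-off pattern. Under peak constraints alone, this is $(\frac12+o(1))K$ bits.

\section{OIMAC with Arbitrary Peaks}
With more noise, no peak vector has to be excluded. Lemma~2 then applies to all subsets of users at once.

\emph{Proposition 4 (Capacity region): There is a constant $C_0=C_0(a,\varepsilon)$ with the following property. Let $K\ge1$, let the peaks in $[a,1]$ be arbitrary, and suppose that either all $\alpha_i\ge\frac12$ or all $\alpha_i\le\frac12-\varepsilon$. If $\sigma^2\ge C_0\log(K+1)$, then the capacity region is given by (\ref{poly}) with independent $B_i\sim\mathrm{Bernoulli}(\ba_i)$.}

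\begin{IEEEproof}
Achievability follows from Lemma~1. For the converse, fix a nonempty set $\cJ$, and apply Lemma~2 to the users in $\cJ$, with $p=\ba$ and $\gamma=\frac12$. If $C_0$ is large enough, case ii) covers all $J$ above a constant, and case iii) covers the remaining $J$. The gradient in (\ref{tan}) is zero if all $\alpha_i\ge\frac12$. It has positive entries if all $\alpha_i\le\frac12-\varepsilon$. In both situations the linear term has a nonpositive average over $T$. So the right side of (\ref{reg}) is at most that of (\ref{poly}).
\end{IEEEproof}

\emph{Remark 3}: The total SNR in Proposition~4 can be of order $K/\log K$. The region is thus known exactly at sum rates that grow without bound.

\section{Concluding Remarks}
For many users with generic peaks, the sum capacity of the OIMAC under simultaneous peak and average constraints has been determined at every SNR. It is known exactly for $\sigma^2\ge P_0^\gamma$ and to exponential accuracy otherwise. We have not evaluated how large $K$ must be. The results also do not cover equal peaks at high SNR, or the parts of the high-SNR region away from the face of maximum sum rate.

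\section*{Appendix\\Proofs of Lemmas 2 and 3}
It suffices to prove (\ref{tan}) with some vector $\lambda$ in place of $\nabla H_\sigma(p)$. Indeed, applying the result to OOK with duty cycles $p+u$ and letting $u\to0$ shows that $\lambda=\nabla H_\sigma(p)$. We write
\[
v=K+\sigma^2,\qquad x_0=\sum_iA_ip_i,\qquad \theta=\sum_iA_iu_i .
\]
Our upper bounds come from Gibbs' inequality $h(Y)\le\E[\Psi(Y)]+\log\int e^{-\Psi}$.

\subsection*{A. Convex Potentials and Large Noise}
\emph{Lemma 4: Let $V\in C^4(\mathbb R)$ have bounded second derivative, with $V''\ge\mu_2>0$, $|V'''|\le\mu_3$, $|V''''|\le\mu_4$ and $\mu_3+K\mu_4\le a^2\mu_2/2$. There is a vector $\ell$ such that, for all independent $X_i\in[0,A_i]$,}
\begin{equation}\label{repl}
\E[V(Y-\theta)]\le\int fV+\ell\cdot u-\frac{a^2\mu_2}4\Delta .
\end{equation}
\emph{Moreover, $|\ell_i-(\frac12-p_i)w_i|\le\mu_3$ for some $w_i\ge a^2\mu_2$.}

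\begin{IEEEproof}
Put $W(x)=\E[V(x+x_0+Z)]$, which obeys the same derivative bounds as $V$. The left side of (\ref{repl}) equals $\E[W(\sum_i(X_i-\E X_i))]$. For $p'\in[0,1]^K$, let $F(p')$ be the value of this expectation for OOK with duty cycles $p'$. Then $F(p)=\int fV$.

Replace the $X_i$, one at a time, by on-off variables with the same means. This cannot decrease the expectation of the convex function $W(x)-\mu_2x^2/2$, and it raises the variance by $\sum_iD_i$. So the left side of (\ref{repl}) is at most $F(p+u)-\frac{\mu_2}2\sum_iD_i$.

For a smooth function $G$, integration by parts gives
\begin{equation}\label{der}
\frac{d}{db}\Big[(1-b)G(-Ab)+b\,G(A(1-b))\Big]=A^2\int_0^1(1-b-t)\,G''(A(t-b))\,dt .
\end{equation}
Differentiating again gives $\partial_i^2F\le-a^2\mu_2+\mu_3$. Using (\ref{der}) in two coordinates gives $|\partial_i\partial_kF|\le\mu_4$ for $i\ne k$. The Hessian of $F$ is therefore at most $-a^2\mu_2/2$ times the identity, and (\ref{repl}) follows with $\ell=\nabla F(p)$. For the last claim, apply (\ref{der}) in coordinate $i$ and replace $G''$ by $G''(0)$.
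\end{IEEEproof}

Suppose that $\sigma\ge K$, and take $V=-\log f$. Let $\kappa_k(y)$ be the $k$th cumulant of $\sum_iA_iB_i$ given that the OOK output is $y$. Then $V''=\sigma^{-2}-\sigma^{-4}\kappa_2$, and $V^{(k)}=-\sigma^{-2k}\kappa_k$ for $k=3,4$. Since the sum lies in $[0,K]$, we may take
\[
\mu_2=\tfrac34\sigma^{-2},\qquad\mu_3=CK^3\sigma^{-6},\qquad\mu_4=CK^4\sigma^{-8}.
\]
Lemma~4 and the bound $h(Y)\le\E[V(Y-\theta)]$ now prove case iii) of Lemma~2. They also prove cases i) and ii) when $\sigma>K^2$. From now on, $K$ is large, $p\in\cP$, and
\[
\sigma_0\le\sigma\le K^2 .
\]
In particular, $\varepsilon/2\le p_i\le1-\varepsilon/2$.

\subsection*{B. The Set $\mathcal G$}
Put
\[
\rho=P_0^{(1+\gamma)/2},\qquad \eta=\rho/\sigma .
\]
Then
\begin{equation}\label{small}
2^{-K}\le\rho\lesssim\eta\le e^{-cK},\qquad \eta/\sigma=\rho/\sigma^2\le e^{-cK}.
\end{equation}
Let $m_i(z)=1-p_i+p_ie^{A_iz}$ and $M(z)=e^{\sigma^2z^2/2}\prod_im_i(z)$. For real $s$, let
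\[
\Lambda(s)=\log M(s),\qquad x_s=\Lambda'(s),\qquad v_s=\Lambda''(s),\qquad p_i(s)=p_ie^{A_is}/m_i(s).
\]
We have $sx_s-\Lambda(s)=\sigma^2s^2/2+\sum_i\mathsf D(p_i(s)\|p_i)$, where $\mathsf D$ is the binary divergence. Its $i$th term tends uniformly to $-\log(1-p_i)$ as $s\to-\infty$, and to $-\log p_i$ as $s\to\infty$. Both limits are at least $-\log(1-\ba_i)-O(K^{-1/2})$. We can therefore fix a constant $L\ge1$ such that
\begin{equation}\label{L}
e^{\Lambda(s)-sx_s}\le\rho\quad\text{for }s=\pm L .
\end{equation}
Below, $s$ always ranges over $[-L-2,L+2]$. In this range $cv\le v_s\le Cv$.

Let $b_i(s,\xi)=|m_i(s/2+\jj\xi)|^2/m_i(s)$, which is at most one by the Cauchy--Schwarz inequality. We use the peaks only through the two conditions
\begin{align}
&|M(s+\jj\xi)|\le K^{-30}M(s)\quad\text{for all $s$ and }1\le|\xi|\le2K^2,\label{R1}\\
&\int\!\!\int_{|\xi|\ge K^2/2}\prod_i\Big(b_i(s,\xi)+\frac1K\Big)\frac{e^{-\sigma^2\xi^2/2}}{|\xi|\log^2|\xi|}\,d\xi\,ds\le\rho .\label{R2}
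\end{align}
If $\sigma^2\ge60\log K$, the Gaussian factors alone imply both conditions. Let $\mathcal G$ be the set of peak vectors for which they hold for all $p\in\cP$ and all $\sigma>0$.

\emph{Lemma 5: Generic peaks lie in $\mathcal G$ with probability at least $1-e^{-cK}$.}

\begin{IEEEproof}
We have
\begin{equation}\label{sin}
\frac{|m_i(s+\jj\xi)|^2}{m_i(s)^2}=1-4p_i(s)(1-p_i(s))\sin^2\frac{A_i\xi}2\le e^{-c\sin^2(A_i\xi/2)}.
\end{equation}
The function $\xi\mapsto\E[\sin^2(A_i\xi/2)]$ is continuous, is positive for $\xi\neq0$, and tends to $\frac12$. It is thus bounded away from zero on $|\xi|\ge1$. Apply Hoeffding's inequality on a grid of spacing $1/K$, and note that $\sum_i\sin^2(A_i\xi/2)$ is $K$-Lipschitz. With probability at least $1-e^{-cK}$, this sum is at least $cK$ for all $1\le|\xi|\le2K^2$. This gives (\ref{R1}).

For (\ref{R2}), drop the Gaussian factor. Uniformly in $p\in\cP$, we have $b_i+1/K\le\bar b_i+CK^{-1/2}$, where $\bar b_i$ is the value of $b_i$ at $p=\ba$:
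\[
\bar b_i=\frac{(1-\ba_i)^2+\ba_i^2e^{A_is}}{1-\ba_i+\ba_ie^{A_is}}+\frac{2\ba_i(1-\ba_i)e^{A_is/2}}{1-\ba_i+\ba_ie^{A_is}}\cos(A_i\xi).
\]
The first term is at most $1-\ba_i$, because $\ba_i\le\frac12$. The mean of the second tends to zero as $|\xi|\to\infty$, by the Riemann--Lebesgue lemma. The convergence is uniform, since $(s,\ba_i)$ ranges over a compact set. By independence, the resulting upper bound on the integral has mean at most $P_0e^{o(K)}$. By Markov's inequality, it exceeds $\rho$ with probability at most $P_0^{(1-\gamma)/2}e^{o(K)}$.
\end{IEEEproof}

From now on we assume (\ref{R1}) and (\ref{R2}). This covers cases i) and ii) together.

\subsection*{C. The Smooth and Rough Parts of the Output Density}
Let $f_\cJ$ be the OOK output density with the users in $\cJ$ removed, and let $M_\cJ(z)=e^{\sigma^2z^2/2}\prod_{i\notin\cJ}m_i(z)$. We use the low-pass filter $\chi(z)=\exp(-(z/K^2)^{4K})$. For $z=s+\jj\xi$,
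\begin{equation}\label{chi}
|1-\chi(z)|\le8^{-K}\ \text{ if }|\xi|\le\tfrac12K^2,\qquad
|\chi(z)|\le e^{-|\xi/K^2|^{4K}/2}\ \text{ if }|\xi|\ge\tfrac12K^2 .
\end{equation}
The second bound holds because $z^{4K}$ has argument $O(1/K)$ in that range. Define
\begin{equation}
q_\cJ(x)=\frac1{2\pi}\int M_\cJ(z)\chi(z)e^{-zx}\,d\xi,\qquad r_\cJ=f_\cJ-q_\cJ .
\end{equation}
The function $q_\cJ$ is real, and by Cauchy's theorem it does not depend on $s$. We omit the subscript when $\cJ=\emptyset$. Note that $\int q=1$. Since $|M_\cJ(z)|\le C^JM(s)$, for all $x$ and $s$ we have
\begin{equation}\label{qb}
|q_\cJ^{(k)}(x)|\le K^{C(J+1)}e^{\Lambda(s)-sx},\qquad 0\le k\le J.
\end{equation}
Let $\cI=[x_{-L},x_L]$ and $\cI'=[x_{-L-1},x_{L+1}]$.

\emph{Lemma 6: We have}
\begin{equation}\label{sp}
q(x_s)=(2\pi v_s)^{-1/2}e^{\Lambda(s)-sx_s}\big(1+O(K^{-1/2})\big).
\end{equation}
\emph{There is a function $V\in C^4(\mathbb R)$ that equals $-\log q$ on $\cI'$, has $V'(x_s)=s+o(1)$ there, and satisfies on all of $\mathbb R$}
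\begin{equation}\label{Vb}
c/v\le V''\le C/v,\qquad|V'''|\le CK^{-1/2}v^{-3/2},\qquad|V''''|\le CK^{-1/2}v^{-2}.
\end{equation}

\begin{IEEEproof}
Put $\xi=t/\sqrt{v_s}$ and $\phi(t)=e^{-\jj\xi x_s}M(s+\jj\xi)/M(s)$. We claim that
\begin{equation}\label{clt}
\int(1+t^4)\,\big|\phi(t)\chi(s+\jj\xi)-e^{-t^2/2}\big|\,dt=O(K^{-1/2}).
\end{equation}
For $|t|\le K^{1/6}$, Taylor's formula gives $\log\phi(t)=-t^2/2+O(|t|^3K^{-1/2})$, and $|1-\chi|\le8^{-K}$. On the rest of the range $|\xi|\le1$, (\ref{sin}) gives $|\phi(t)|\le e^{-ct^2}$. On $1\le|\xi|\le2K^2$, use (\ref{R1}) and $|t|\le CK^4$. For larger $|\xi|$, use (\ref{chi}). This proves (\ref{clt}).

For $x=x_s+y\sqrt{v_s}$ we have $q(x)=v_s^{-1/2}e^{\Lambda(s)-sx}n_s(y)$, where $n_s$ is the inverse Fourier transform of $\phi\chi$. By (\ref{clt}), $n_s$ and its first four derivatives are within $O(K^{-1/2})$ of those of $\varphi_1$. Evaluating at $y=0$ gives (\ref{sp}). It also gives the stated derivative bounds for $U=-\log q$ on $[x_{-L-2},x_{L+2}]$, with $v_sU''(x_s)=1+O(K^{-1/2})$.

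This interval extends beyond $\cI'$ by at least $cv$ on each side. Choose a smooth cutoff $0\le\zeta\le1$ supported in it, with $\zeta=1$ on $\cI'$, $|\zeta'|\le C/v$ and $|\zeta''|\le C/v^2$. Let $V=U$ on $\cI'$, and extend $V$ by $V''=\zeta U''+(1-\zeta)/v$. Since $v\ge K$, (\ref{Vb}) follows.
\end{IEEEproof}

Write $\|G\|^2=\int_{\cI'}G^2/q$. Let $G^{[w]}(x)$ be the average of $G$ over $[x-w,x+w]$, with $G^{[0]}=G$.

\emph{Lemma 7: For all real $y$, all $0\le k\le J$, and all $w$ with $\sigma\le w\le1$,}
\begin{equation}\label{L2}
\|\sigma^kr_\cJ^{(k)}(\cdot-y)\|^2\le K^{C(J+1)}e^{C|y|}\frac\rho\sigma,\qquad
\|r^{[w]}(\cdot-y)\|^2\lesssim e^{C|y|}\frac\rho w .
\end{equation}

\begin{IEEEproof}
If $x=x_t\in\cI'$, then $sx-\Lambda(s)\ge tx-\Lambda(t)-Cv(s-t)^2$. By (\ref{sp}), it follows that $1/q(x)\lesssim\int e^{sx-\Lambda(s)}ds$. Parseval's identity, now with $z=s/2+\jj\xi$, gives
\[
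\int|\sigma^kr_\cJ^{(k)}(x-y)|^2e^{sx-\Lambda(s)}dx=\frac{e^{sy}}{2\pi}\int|1-\chi(z)|^2|\sigma z|^{2k}e^{-\sigma^2|z|^2}\frac{\prod_{i\notin\cJ}b_i(s,\xi)}{\prod_{i\in\cJ}m_i(s)}\,d\xi .
\]
By (\ref{chi}), the range $|\xi|\le K^2/2$ contributes at most $K^{C(J+1)}64^{-K}$ to the last integral, which is small enough by (\ref{small}). In the remaining range, the ratio of products is at most $(CK)^J\prod_i(b_i+1/K)$. Also, since $\sigma\ge2^{-K}$,
\[
|\xi|\log^2|\xi|\cdot|\sigma z|^{2k}e^{-\sigma^2|z|^2/2}\le K^{C(k+1)}/\sigma .
\]
Integrating over $s$ and using (\ref{R2}) proves the first bound. For the second, the factor $|\sigma z|^{2k}$ is replaced by $|\sinh(wz)/(wz)|^2\le C/(1+w^2\xi^2)$. We then use $|\xi|\log^2|\xi|/(1+w^2\xi^2)\lesssim1/w$.
\end{IEEEproof}

Define
\[
g=e^{-V},\qquad\tau=\log(f/g),\qquad t(x)=\mathrm{dist}(x,\cI).
\]
By Lemma~6, $|V'(x)|\le C+Ct(x)/v$ and $|V(x)|\lesssim1+t(x)^2$. The tails satisfy
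\begin{equation}\label{tail}
\int_{\cI^{\mathrm c}}\big(f(x-y)+|q(x)|+g(x)\big)e^{t(x)/4}dx\lesssim e^{L|y|}\rho .
\end{equation}
For $f$, this is the Chernoff bound with (\ref{L}). For $q$, it follows from (\ref{qb}) and (\ref{L}). For $g$, it follows from the convexity of $V$, since $g(x_{\pm L})\lesssim\rho$ and $\pm V'(x_{\pm L})\ge\frac12$. We deduce that
\begin{equation}\label{close}
\Big|\log\!\int\! g\Big|\lesssim\rho,\qquad\int f\tau\lesssim\eta,\qquad\int|f-g|e^{t(x)/4}dx\lesssim\sqrt\eta,\qquad\int f|\tau|\lesssim\sqrt\eta .
\end{equation}
The first bound holds because $\int g=1+\int_{\cI^{\mathrm c}}(g-q)$. For the second, note that $f\tau\le r+r^2/q$ on $\cI$, that $\int_\cI r=\int_{\cI^{\mathrm c}}(q-f)$, and that $\tau\le K+|V|$ everywhere. The third follows from (\ref{tail}) and $\int_{\cI'}|r|\lesssim\|r\|$. The fourth follows from $f|\tau|\le f\tau+2|f-g|$.

In particular, $h(f)=\int fV+O(e^{-cK})$. Expanding $V$ to second order at $x_0$ and using Lemma~6 gives $h(f)=\frac12\log(2\pi ev_0)+O(K^{-1/2})$. Together with Proposition~1, this is (\ref{gauss}).

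\subsection*{D. The Gaps Between Subset Sums}
The function $\tau$ is very negative in the gaps of the support of $\beta$, so Lemma~7 does not control it directly. The next lemma is the estimate that we need.

\emph{Lemma 8: For $1\le k\le J$ and $0\le y\le J$,}
\begin{equation}\label{key}
\sigma^{k-1}\Big|\int\tau(x)f_\cJ^{(k)}(x-y)\,dx\Big|\le K^{CJ}\Big(\sqrt\eta+\frac\rho{\sigma^2}\Big).
\end{equation}

\begin{IEEEproof}
Let $0\le\omega\le1$ be a $1$-Lipschitz function that equals one on $\cI$ and zero outside $\cI'$. Put $\tau_1=\omega\max\{\tau,-1\}$ and $\tau_2=\tau-\tau_1$.

On $\cI'$ we have $\tau=\log(1+r/q)$, so $|\tau_1|\le C|r|/q$. Split $f_\cJ=q_\cJ+r_\cJ$. By (\ref{qb}) and (\ref{sp}), the pairing of $\tau_1$ with the $q_\cJ$ term contributes at most $K^{CJ}\int_{\cI'}|r|\le K^{CJ}\sqrt\eta$ to the left side of (\ref{key}). By Lemma~7 and the Cauchy--Schwarz inequality, its pairing with the $r_\cJ$ term contributes at most $K^{CJ}\eta/\sigma$. It remains to treat $\tau_2$.

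Let $d(x)$ be the distance from $x$ to the support of $\beta$. Each atom of $\beta$ has mass at least $e^{-CK}$, so
\begin{equation}\label{fd}
e^{-CK}\varphi_\sigma(d(x))\le f(x)\le\varphi_\sigma(d(x)).
\end{equation}
Let $S\sim\beta$, and let $\E_x$ denote expectation given $S+Z=x$. By Jensen's inequality,
\[
\E_x\Big[\frac{(x-S)^2}{2\sigma^2}\Big]\le\log\E_x\big[e^{(x-S)^2/(2\sigma^2)}\big]=-\log\big(\sqrt{2\pi}\,\sigma f(x)\big)\le\frac{d(x)^2}{2\sigma^2}+CK .
\]
Since $(\log f)'(x)=\E_x[S-x]/\sigma^2$ and $\sigma\le K^2$, we obtain
\begin{equation}\label{grad}
|\tau'(x)|\lesssim\frac{d(x)+\sigma}{\sigma^2}\ \text{ on }\cI,\qquad|\tau_2'(x)|\lesssim\frac{1+t(x)^2}{\sigma^2}\ \text{ a.e.\ on }\mathbb R .
\end{equation}

Integrate by parts once to move one derivative onto $\tau_2$. The Hermite polynomials satisfy $|\mathrm{He}_n(x)|\le(|x|+\sqrt n)^n$. Treating $|x|\le K\sigma$ and $|x|>K\sigma$ separately, we get $|\sigma^n\varphi_\sigma^{(n)}|\le(2K)^n\varphi_\sigma+e^{-K^2/4}\varphi_{2\sigma}$ for $n\le K$. Also, the law of $\sum_{i\notin\cJ}A_iB_i$ is at most $(2/\varepsilon)^J\beta$. Hence
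\[
|\sigma^{k-1}f_\cJ^{(k-1)}|\le K^{CJ}\big(f+e^{-K^2/4}\beta*\varphi_{2\sigma}\big).
\]
By (\ref{grad}), the second term contributes at most $K^{CJ}e^{-K^2/4}/\sigma^2\le K^{CJ}\rho/\sigma^2$. By (\ref{grad}) and (\ref{tail}), the first term contributes at most $K^{CJ}\rho/\sigma^2$ on $\cI^{\mathrm c}$. On $\cI$, $\tau_2'$ equals $\tau'$ on the set $E=\{x\in\cI:f(x)<q(x)/e\}$ and vanishes almost everywhere else. So it suffices to show that
\begin{equation}\label{holes}
\int_E(d(x)+\sigma)f(x-y)\,dx\lesssim e^{Cy}\rho .
\end{equation}

We use the following fact. Let $w=0$ or $\sigma\le w\le1$, and suppose that $|r^{[w]}|\ge cq$ on a set $\Omega\subseteq\cI'$. Then
\begin{equation}\label{cheb}
\int_\Omega f^{[w]}(x-y)\,dx\lesssim e^{Cy}\frac{\rho}{\max\{w,\sigma\}} .
\end{equation}
Indeed, $\int_\Omega q\le C\|r^{[w]}\|^2$. On $\cI'$ we have $|q^{[w]}(x-y)|\lesssim e^{Cy}q(x)$, by (\ref{qb}) and (\ref{sp}). The integral of $|r^{[w]}(x-y)|$ over $\Omega$ is at most $\|r^{[w]}(\cdot-y)\|(\int_\Omega q)^{1/2}$. Lemma~7 now gives (\ref{cheb}).

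With $w=0$ and $\Omega=E$, (\ref{cheb}) bounds the part of (\ref{holes}) where $d(x)\le K^4\sigma$. Consecutive subset sums differ by at most one, so $d\le1+L\sigma^2$ on $\cI$. The remaining part is therefore empty unless $\sigma\le K^{-3}$, and in that case $d\le2$ on $\cI$. Cover this part by $O(K)$ sets
\[
E_w=\{x\in\cI:4w\le d(x)<8w\},\qquad K^4\sigma/4\le w\le\tfrac12 .
\]
Let $\Omega=E_w+[-w,w]$. For $x\in\Omega$, the interval $[x-w,x+w]$ lies in $\cI'$ and has distance at least $K\sigma$ from the support of $\beta$. So $f^{[w]}(x)\le\sigma^{-1}e^{-K^2/2}$ by (\ref{fd}), while $q^{[w]}(x)\ge cq(x)\ge e^{-CK}$ by Lemma~6. Thus $|r^{[w]}|\ge cq$ on $\Omega$, and
\[
\int_{E_w}f(x-y)\,dx\le\int_\Omega f^{[w]}(x-y)\,dx\lesssim e^{Cy}\rho/w .
\]
Since $d+\sigma\le9w$ on $E_w$, summing over the $O(K)$ sets proves (\ref{holes}).
\end{IEEEproof}

\subsection*{E. Completion of the Proof of Lemma 2}
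By (\ref{Vb}), Lemma~4 applies to $V$ and gives
\begin{equation}\label{main}
\E[V(Y-\theta)]\le h(f)+\int f\tau+\ell\cdot u-c_1\Delta/v
\end{equation}
for a constant $c_1>0$. Define
\[
\nu=\int(f-g)V',\qquad t_i=\int\tau(x)\big(f_{\{i\}}(x-A_i)-f_{\{i\}}(x)\big)dx,\qquad\lambda_i=\ell_i+\nu A_i-t_i .
\]
Conditioning on the bits in $\cJ$ shows that
\begin{equation}\label{dom}
f_\cJ\Big(x-\sum_{i\in\cJ'}A_i\Big)\le(2/\varepsilon)^Jf(x)\quad\text{for all }\cJ'\subseteq\cJ .
\end{equation}
By (\ref{close}) and (\ref{dom}), $|\lambda_i-\ell_i|\lesssim\sqrt\eta$. Hence $\lambda_i=(\frac12-p_i)w_i+O(1/(Kv))$ with $w_i\ge c/v$, which gives the sign statement of Lemma~2. We prove the inequality in two cases.

\emph{Inputs far from OOK.} Use Gibbs' inequality with $\Psi(x)=V(x-\theta)$. By (\ref{main}), (\ref{close}) and the bound $(\ell-\lambda)\cdot u\le c_1\Delta/(4v)+K^C\eta$,
\[
h(Y)\le h(f)+\lambda\cdot u-\frac{3c_1\Delta}{4v}+K^C\eta .
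\]
This proves (\ref{tan}) when $\Delta\ge K^{C_1}\eta$, for a suitable constant $C_1$.

\emph{Inputs near OOK.} Suppose that $\Delta<K^{C_1}\eta$. By (\ref{small}),
\begin{equation}\label{near}
\sum_i|u_i|\le e^{-cK},\qquad\sum_iD_i/\sigma\le e^{-cK}.
\end{equation}
Now take $\Psi(x)=V(x-\theta)-\tau(x)$. Since $\int g(x)e^{V(x)-V(x-\theta)}dx=\int g$,
\[
\int e^{-\Psi}=1+\int(f(x)-g(x))\big(e^{V(x)-V(x-\theta)}-1\big)dx .
\]
For $|\theta|\le1$, the second derivative of the exponential with respect to $\theta$ is at most $Ce^{t(x)/4}$ in absolute value. By (\ref{close}) and $\theta^2\le K\Delta$,
\begin{equation}\label{norm}
\log\int e^{-\Psi}\le\nu\theta+e^{-cK}\Delta .
\end{equation}

To evaluate $\E[\tau(Y)]$, write the law of $X_i$ as
\[
\big((1-p_i)\delta_0+p_i\delta_{A_i}\big)+u_i(\delta_{A_i}-\delta_0)+F_i' .
\]
Here $F_i$ is the difference between the distribution functions of $X_i$ and of the on-off variable with the same mean. It is supported in $[0,A_i]$. Couple the two variables by rounding $X_i$ to $A_i$ with probability $X_i/A_i$, and to zero otherwise. This shows that $\int|F_i|\le2D_i/a$.

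Expand the convolution of these $K$ laws with $\varphi_\sigma$. The terms are indexed by disjoint sets $\cJ_1$ and $\cJ_2$, in which the second and the third summand are chosen, respectively. Put $\cJ=\cJ_1\cup\cJ_2$ and $k=|\cJ_2|$. The corresponding term is $f_\cJ^{(k)}$ convolved with a signed measure on $[0,J]$ whose total variation is at most
\[
\prod_{i\in\cJ_1}2|u_i|\prod_{i\in\cJ_2}\frac{2D_i}a .
\]
Integrate each term against $\tau$. The terms with $k=0$ and $J\le1$ give $\int f\tau+\sum_it_iu_i$. By (\ref{dom}), (\ref{close}) and (\ref{near}), the other terms with $k=0$ have total size $\lesssim\sqrt\eta\,(\sum_i|u_i|)^2$. By Lemma~8, (\ref{small}) and (\ref{near}), the terms with $k\ge1$ have total size at most
\[
\sigma e^{-cK}\prod_i(1+K^C|u_i|)\Big(\prod_i\big(1+K^CD_i/\sigma\big)-1\Big)\lesssim e^{-cK}\sum_iD_i .
\]
Consequently,
\begin{equation}\label{rough}
\E[\tau(Y)]\ge\int f\tau+\sum_it_iu_i-e^{-cK}\Delta .
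\end{equation}
Inserting (\ref{main}), (\ref{norm}) and (\ref{rough}) in Gibbs' inequality gives
\[
h(Y)\le h(f)+\lambda\cdot u-(c_1/v-2e^{-cK})\Delta .
\]
Since $v\le2K^4$, this completes the proof of Lemma~2. \hfill$\blacksquare$

\subsection*{F. Proof of Lemma 3}
Form all the objects above at noise level $\sigma_0$, so that $\eta\le\sigma_0$. Users $2,\dots,K$ use OOK with duty cycles $p_i$. Put $b=K\sigma_0$ and $p'=p_1-b/A_1$, and first let
\[
X_1=b+(A_1-2b)B'+N,
\]
where $B'\sim\mathrm{Bernoulli}(p')$ and $N\sim\mathcal N(0,\sigma_0^2-\sigma^2)$ are independent. Then $\E[X_1]\le p_1A_1$. The output density at noise level $\sigma$ is
\[
\tilde f(x)=(1-p')f_{\{1\}}(x-b)+p'f_{\{1\}}(x-A_1+b).
\]
Compare this with $q(x)=(1-p_1)q_{\{1\}}(x)+p_1q_{\{1\}}(x-A_1)$. By (\ref{qb}), (\ref{sp}) and Lemma~7, $\|\tilde f-q\|^2\lesssim b^2+\eta$. By (\ref{dom}), $\tilde f$ also obeys the tail bound (\ref{tail}). The proof of the second bound in (\ref{close}) therefore gives $\int\tilde f\log(\tilde f/g)\lesssim b^2+\eta$.

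The density $\tilde f$ arises from $f$ by changing two mixture weights and two shifts by $O(b)$. So the bound on $V'$ gives $|\int(\tilde f-f)V|\lesssim b$. Finally, $\int fV\ge h(f)-\log\int g$. Hence
\[
h(\tilde f)=\int\tilde fV-\int\tilde f\log(\tilde f/g)\ge H_{\sigma_0}(p)-K^C\sigma_0 .
\]

To meet the peak constraint, condition $N$ on $|N|\le b$. This keeps the mean of $X_1$ and removes an event of probability $\epsilon'\le2e^{-K^2/2}$. Let $h_{\mathrm{in}}$ and $h_{\mathrm{out}}$ be the output entropies given the retained and the removed event. Then
\[
h(\tilde f)\le(1-\epsilon')h_{\mathrm{in}}+\epsilon'h_{\mathrm{out}}+H_2(\epsilon'),
\]
where $H_2$ is the binary entropy function. The Gaussian variance bound gives $h_{\mathrm{out}}\lesssim1$, and also $|h(\tilde f)|\lesssim1$. Thus $h_{\mathrm{in}}\ge h(\tilde f)-\sigma_0$, which proves Lemma~3. \hfill$\blacksquare$

\end{document}
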